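\documentclass[doublecol]{epl2}

\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}

\newcommand{\stmt}[2]{\par\smallskip\noindent\textbf{#1.} \textit{#2}\par\smallskip}
\newcommand{\prf}[1]{\noindent\textit{#1.}}
\newcommand{\eop}{\hfill$\square$\par\smallskip}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}

\title{An exact geometric signature of generalised synchronisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
The transitivity ratio of joint recurrence networks indicates generalised synchronisation between similar chaotic oscillators, but is inconclusive for structurally different ones. We show that a ratio of one is neither necessary nor sufficient for synchronisation, and replace the ratio by an index that counts triangles with edges in two different recurrence networks. For every ergodic pair of systems, its limit for long records and small thresholds equals one exactly when one state is a function of the other, and zero exactly when the states are independent. On every attractor with a hyperbolic Sinai--Ruelle--Bowen measure, the index converges along a single orbit of length $N$ for any number of neighbours between $\log^2N$ and $N$ in order of magnitude. Neither mixing nor any regularity of the synchronisation function is assumed. The proof rests on a new uniform ergodic theorem whose growth condition is sharp.}

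\begin{document}

\maketitle

\section{Introduction}

That interacting oscillators can settle on a common rhythm is one of the oldest observations of nonlinear science. Since the 1980s it has been known to extend to chaotic motion~\cite{Pikovsky2001,Afraimovich1986}.

For non-identical systems, a central notion is generalised synchronisation (GS), in which one state determines the other, $y=f(x)$~\cite{Rulkov1995}. The function $f$ may be a diffeomorphism, but it may also be nowhere differentiable~\cite{Pyragas1996,Hunt1997}. GS has to be told apart from multivalued locking, where each $x$ is compatible with several values of $y$~\cite{Rulkov2001}. To include all single-valued cases, we speak of GS whenever $y=f(x)$ almost surely for some measurable $f$.

Most methods for detecting GS from data ask whether neighbours in one phase space remain neighbours in the other. Examples are mutual false nearest neighbours~\cite{Rulkov1995}, continuity statistics~\cite{Pecora1995}, nonlinear interdependences~\cite{Arnhold1999,Chicharro2009} and the joint recurrence index $JPR$~\cite{Romano2005}; neural networks have been used more recently~\cite{Amigo2025}. Feldhoff \textit{et al.}~\cite{Feldhoff2013} proposed the transitivity ratio $Q_\T$ of joint recurrence networks. They found numerically that it approaches one at the onset of GS between slightly detuned R\"ossler oscillators, and does so better than $JPR$. For structurally different oscillators, neither index gave a clear answer. To our knowledge, none of these indicators has been proved to be necessary and sufficient for GS in a general class of systems.

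In statistics, there are now coefficients that equal one exactly under functional dependence and zero exactly under independence~\cite{Dette2013,Chatterjee2021,Azadkia2021}. The work closest to ours is that of Deb, Ghosal and Sen~\cite{Deb2020}, who estimate such a coefficient from geometric graphs. Their theory, like recent refinements~\cite{DetteHan2026}, concerns independent samples, and an orbit is not such a sample. Consistency proofs for regression on dynamical systems assume a quantitative decay of correlations~\cite{SteinwartAnghel2009,Hang2017}, which is rarely known for coupled oscillators. Those for general ergodic data need prior regularity of the regression function~\cite{Yakowitz1999} or tuning that depends on the unknown process~\cite{SteinwartHush2009}. In fact, no regression method is consistent for all ergodic processes~\cite{Nobel1999}.

In this work we construct a transitivity index that characterises GS regardless of how different the two systems are. We then prove that, on chaotic attractors, the absence of zero Lyapunov exponents can replace all assumptions on the decay of correlations. After defining the index, we discuss exactly solvable examples, general ergodic systems and chaotic attractors in turn, and finally determine where the approach ends. All results are analytical.

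\section{Methodology}

A recurrence network (RN) links the times at which a trajectory visits nearby states~\cite{Eckmann1987,Zou2019}. Consider simultaneous observations $(x_i,y_i)$, $0\le i<N$, in compact sets $\mathcal X\subset\mathbb R^d$ and $\mathcal Y\subset\mathbb R^{d'}$. The joint recurrence network (JRN) consists of the edges common to both RNs. The transitivity of a network is the fraction of its two-edge paths that are closed by a third edge. With both RNs tuned to the same edge density $\rho$, the index of~\cite{Feldhoff2013} is
\begin{equation}
Q_\T=\frac{2\T_J}{\T_X+\T_Y},
\end{equation}
where $\T_X$, $\T_Y$ and $\T_J$ are the transitivities of the two RNs and of the JRN.

This ratio compares the shapes of neighbourhoods, which $f$ need not preserve. We therefore let the two thresholds vary independently, as in the continuity statistic~\cite{Pecora1995}. Let $B_i=\{x:\|x-x_i\|\le\varepsilon_i\}$, where $\|\cdot\|$ is the maximum norm, let $|\cdot|$ be the Euclidean norm, and put
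\begin{equation}
R^X_{ij}=\mathbf 1\{x_j\in B_i\},\quad R^Y_{jl}(\delta)=\mathbf 1\{|y_j-y_l|\le\delta\}.
\end{equation}
The thresholds $\varepsilon_i$ may depend on the vertex, on $N$ and on the data. The degree $k_i=\sum_jR^X_{ij}$ includes $j=i$. We define the \emph{mixed transitivity}
\begin{equation}
\T_{Y|X}(\delta)=\frac1N\sum_i\frac1{k_i^2}\sum_{j,l}R^X_{ij}R^X_{il}R^Y_{jl}(\delta).
\end{equation}
It is the probability that two random $X$-neighbours of a random vertex are $Y$-neighbours. Triangles spanning two layers are familiar from multiplex networks~\cite{Battiston2014}. The chance level of $\T_{Y|X}$ is $\rho_Y(\delta)=N^{-2}\sum_{j,l}R^Y_{jl}(\delta)$, and our index is the normalised excess over this level,
\begin{equation}
Q_{Y|X}=\frac{\int_0^\infty[\T_{Y|X}(\delta)-\rho_Y(\delta)]\,d\delta}{\int_0^\infty[1-\rho_Y(\delta)]\,d\delta}.
\end{equation}
For a function $G$ on $\mathcal Y^2$, write
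\begin{equation}
\Pi_N(G)=\frac1N\sum_i\frac1{k_i^2}\sum_{j,l}R^X_{ij}R^X_{il}\,G(y_j,y_l).
\end{equation}
With $D(y,y')=|y-y'|$, carrying out the integrals gives
\begin{equation}
Q_{Y|X}=1-\frac{\Pi_N(D)}{N^{-2}\sum_{j,l}|y_j-y_l|}.
\label{eq:Q}
\end{equation}

We assume throughout that the empirical distribution of the $(x_i,y_i)$ converges weakly to a measure $P$, the natural measure. Its marginals are $P_X$ and $P_Y$, where $P_Y$ is not a point mass, and $P_x$ is the conditional law of $y$ given $x$. Put $\Pi=\int P_x\otimes P_x\,dP_X(x)$. The target of (\ref{eq:Q}) is
\begin{equation}
q=1-\frac{\Pi(D)}{(P_Y\otimes P_Y)(D)}.
\end{equation}
This is the coefficient of Deb, Ghosal and Sen~\cite{Deb2020}, who showed that $0\le q\le1$ and
\begin{equation}
q=1\iff\text{GS},\qquad q=0\iff P=P_X\otimes P_Y.
\label{eq:char}
\end{equation}
Indeed, $\Pi(D)=0$ means that almost every $P_x$ is a point mass. Moreover, $(P_Y\otimes P_Y)(D)-\Pi(D)$ is the mean energy distance between $P_x$ and $P_Y$, and this distance is positive unless the two laws agree~\cite{Szekely2013}. The problem is thus to prove $Q_{Y|X}\to q$ along an orbit.

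We use three properties of a sequence of networks, one for each $N$. It is \emph{local} if, for each $r>0$, the fraction of vertices with $\varepsilon_i>r$ tends to zero. It has \emph{degree at least $K_N$} if the fraction with $k_i<K_N$ tends to zero. It has a \emph{margin} if no distance $\|x_i-x_j\|$ lies in $(\varepsilon_i,\varepsilon_i+N^{-3}]$.

All three can be arranged without knowing the dynamics. Divide $\mathcal X$ into $c(r)=O(r^{-d})$ cells of diameter at most $r$. Counting the points in cells that hold fewer than $K$ points shows that
\begin{equation}
\#\bigl\{i:\#\{j:\|x_i-x_j\|\le r\}<K\bigr\}\le c(r)K.
\label{eq:pigeon}
\end{equation}
Hence $K_N$-nearest-neighbour networks, where $\varepsilon_i$ is the least radius with $k_i\ge K_N$, are local whenever $K_N=o(N)$. Likewise, a common threshold $\varepsilon_N$ gives degree at least $K_N$ whenever $K_N=o(N\varepsilon_N^d)$. To obtain a margin, raise a threshold in steps of $N^{-3}$ until the condition holds. Each step passes one of at most $N^2$ distances, so the total increase is at most $1/N$. This preserves the other two properties.

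Our basic estimate is deterministic. Let $\phi$ on $\mathcal Y$ and $g$ on $\mathcal X$ be Lipschitz functions bounded by one in modulus. Write $\bar\phi_i=k_i^{-1}\sum_jR^X_{ij}\phi(y_j)$ and $e_j=\phi(y_j)-g(x_j)$. For $K>0$, let
\begin{equation}
\Delta=\max_U\Bigl|\frac1N\sum_je_j\mathbf 1_U(x_j)\Bigr|,
\end{equation}
where $U$ ranges over unions of pairwise disjoint cubes $B_i$ with $k_i\ge K$. Such a union has at most $N/K$ members.

\stmt{Lemma 1}{Let $\theta$ be the fraction of vertices with $k_i<K$ or $\varepsilon_i>r$. With a constant $b$ depending only on $d$,
\[
\frac1N\sum_i|\bar\phi_i-g(x_i)|\le4\sqrt{b\Delta}+r\,\mathrm{Lip}(g)+2\theta .
\]}

\prf{Proof} Put $\bar e_i=k_i^{-1}\sum_jR^X_{ij}e_j$ and, for $\gamma>0$, let $I=\{i:k_i\ge K,\ \bar e_i>\gamma\}$. By Besicovitch's covering theorem~\cite{Guzman1975}, the centres of the cubes $B_i$, $i\in I$, are covered by $b$ subfamilies, each consisting of disjoint cubes. If $U$ is the union of one subfamily, then
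\[
\gamma\sum_j\mathbf 1_U(x_j)\le\sum_je_j\mathbf 1_U(x_j)\le N\Delta .
\]
Thus $|I|\le bN\Delta/\gamma$. The same bound holds for $\bar e_i<-\gamma$. Since $|\bar e_i|\le2$, we get $N^{-1}\sum_{k_i\ge K}|\bar e_i|\le\gamma+4b\Delta/\gamma$, and the infimum over $\gamma$ is $4\sqrt{b\Delta}$. Finally, $|\bar\phi_i-g(x_i)|$ is at most $|\bar e_i|+\varepsilon_i\mathrm{Lip}(g)$, and also at most $2$. \eop

As in Stone's approach to regression~\cite{Stone1977}, we let $g$ approximate $m(x)=\int\phi\,dP_x$, and put $\kappa=\int|m-g|\,dP_X$. We take $\phi$ and $g$ from fixed countable sets of Lipschitz functions that are dense in the unit balls of $C(\mathcal Y)$ and $C(\mathcal X)$. The dynamics will enter only through the condition
\begin{equation}
\limsup_{N\to\infty}\Delta\le\kappa\quad\text{for all such }\phi,g.
\label{eq:key}
\end{equation}

\stmt{Lemma 2}{Suppose that a local sequence of networks has degree at least $K_N$ and satisfies (\ref{eq:key}) with $K=K_N$. Then $\Pi_N(G)\to\Pi(G)$ for every symmetric continuous $G$, and $Q_{Y|X}\to q$.}

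\prf{Proof} For $G=\phi\otimes\phi$ we have $\Pi_N(G)=N^{-1}\sum_i\bar\phi_i^2$ and $\Pi(G)=\int m^2dP_X$. Also $N^{-1}\sum_ig(x_i)^2\to\int g^2dP_X$, which is within $2\kappa$ of $\Pi(G)$. Lemma~1 and (\ref{eq:key}) therefore give
\begin{multline}
\limsup_N|\Pi_N(G)-\Pi(G)|\le8\sqrt{b\kappa}+2\kappa\\
+2r\,\mathrm{Lip}(g)+4\limsup_N\theta .
\label{eq:master}
\end{multline}
The last term vanishes for every $r$. Let $r\to0$, and then choose $g$ so that $\kappa\to0$. By the Stone--Weierstrass theorem and polarisation, the functions $\phi\otimes\phi$ span a dense subspace of the symmetric continuous functions. As $\Pi_N$ and $\Pi$ are probability measures, the first claim follows. The second follows with $G=D$, since the denominator in (\ref{eq:Q}) tends to $(P_Y\otimes P_Y)(D)>0$. \eop

\section{Results}

We begin with a model in which $Q_\T$ can be evaluated exactly. Let $z_i$ be a typical orbit of Arnold's cat map on the torus $\mathbb T^2$, or of a product of such maps. Distances are measured in the maximum norm modulo one. Cutting the tori open would only add boundary terms that vanish as $\rho\to0$.

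\stmt{Proposition 1}{Let $N\to\infty$ at any sufficiently small $\rho$. (a) There is a pair of chaotic systems, neither a function of the other, with $Q_\T\to1$. (b) For each $n\ge1$ there is a pair related by a diffeomorphism with $Q_\T\to2/[1+(28/27)^n]$.}

\prf{Proof} Each network below links $i$ and $j$ when $z_i-z_j$ lies in a small symmetric convex set $S$. By equidistribution, its edge density tends to $|S|$ and its transitivity to $|S|^{-2}\int_S|S\cap(S+w)|\,dw$. The latter is invariant under invertible linear maps and multiplicative under products. It equals $3/4$ for an interval, hence $9/16$ for any parallelogram.

(a) Take $x=2z$ and $y=3z$ on $\mathbb T^2$. Each $x$ occurs with four equally likely values of $y$, and each $y$ with nine values of $x$. Equal edge densities require equal thresholds $\varepsilon$. Since $z=y-x$, a joint recurrence implies $\|z_i-z_j\|\le2\varepsilon$. For $\varepsilon<1/12$ it is therefore equivalent to $\|z_i-z_j\|\le\varepsilon/3$. All three transitivities tend to $9/16$.

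(b) Take $x=z=(u,v)$ and $y=(u,v+2u,v+3u)$, which embeds $\mathbb T^2$ in $\mathbb T^3$. In the area-preserving coordinates $(w_1,w_2)=(u,v+2u)$, the set $S$ for $Y$ is $\varepsilon_y$ times the hexagon $|w_1|,|w_2|,|w_1+w_2|\le1$ of area $3$. By symmetry it suffices to shift this hexagon by $(s,t)$ with $s,t\ge0$ and $s+t\le1$. The overlap has area $(2-s)(2-t)-1$, whose mean is $7/4$. Hence $\T_Y\to7/12$.

Equal edge densities require $\varepsilon_y=2\varepsilon_x/\sqrt3$. The inequalities $|v|\le\varepsilon_x$ and $|v+3u|\le\varepsilon_y$ then imply $|u|\le\varepsilon_x$ and $|v+2u|\le\varepsilon_y$. So the set $S$ of the JRN is a parallelogram, and $\T_J$ and $\T_X$ both tend to $9/16$. For $n$ independent copies, all three transitivities are raised to the power $n$. \eop

Thus $Q_\T$ can be arbitrarily small under smooth GS and equal to one without GS, so that no cut-off separates the two situations. The new index has neither defect.

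\stmt{Theorem 1}{(a) For any pair of time series whose natural measure exhibits GS, $Q_{Y|X}\to1$ along every local sequence of networks. (b) For every stationary ergodic process $(x_i,y_i)$, networks with a common threshold $\varepsilon$ almost surely satisfy
\[
\lim_{\varepsilon\to0}\limsup_{N\to\infty}|Q_{Y|X}-q|=0 .
\]
The same holds for $\lceil\rho N\rceil$ nearest neighbours as $\rho\to0$.}

\prf{Proof} (a) Take $K=1$. Under GS, $m(x)=\phi(y)$ almost surely, so $\Delta\le N^{-1}\sum_j|e_j|\to\kappa$. Now apply Lemma~2.

(b) Almost surely, $N^{-1}\sum_je_j\mathbf 1_B(x_j)\to\int_B(m-g)\,dP_X$ uniformly over all cubes $B$. This is the Glivenko--Cantelli argument (see~\cite{Adams2010} for a general form). Split each axis into finitely many points and open intervals of marginal measure at most $\gamma$. Every cube lies between two unions of product cells whose difference has measure at most $2d\gamma$, and Birkhoff's theorem applies to each of the finitely many cells.

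If $K$ is proportional to $N$, the sets $U$ consist of boundedly many disjoint cubes. Hence (\ref{eq:key}) holds, and with it (\ref{eq:master}). For a common threshold take $r=\varepsilon$ and $K=\varepsilon N/c(\varepsilon)$, so that $\theta\le\varepsilon$ by (\ref{eq:pigeon}). For $K=\lceil\rho N\rceil$ neighbours, (\ref{eq:pigeon}) gives $\limsup\theta\le c(r)\rho$, and we let first $\rho$ and then $r$ tend to zero. In both cases the last two terms of (\ref{eq:master}) vanish in the limit, and the proof ends as in Lemma~2. \eop

Together with (\ref{eq:char}), this is an exact criterion for GS under any coupling configuration. However, part (b) does not say how sparse the network of a given record may be. For chaotic attractors there is a universal answer.

Let the coupled system be a $C^2$ diffeomorphism $F$ or a $C^2$ flow $\Phi^t$ on a compact Riemannian manifold $M$. Let $\mu$ be an ergodic Sinai--Ruelle--Bowen (SRB) measure: it has a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds~\cite{Young2002}. We assume that $\mu$ is \emph{hyperbolic}, meaning that no exponent vanishes apart from the one along the flow.

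For a map we set $z_i=F^iz$. A flow is sampled once per interval of a fixed length $\tau$, so that $z_i=\Phi^{(i+\zeta_i)\tau}z$ with independent uniform $\zeta_i\in[0,1]$. This avoids resonances with the sampling. The observations $x_i$ and $y_i$ are Lipschitz functions of $z_i$, such as subsystem coordinates or delay vectors, and $P$ is their joint law under $\mu$.

A statement holds for \emph{typical orbits} if it holds, for almost all $(\zeta_i)$, whenever $z$ lies on the stable manifold of a point in some set of full $\mu$-measure. Such initial states fill a set of positive volume~\cite{PughShub1989}.

\stmt{Theorem 2}{Let $\mu$ be an ergodic hyperbolic SRB measure, and let $K_N/\log^2N\to\infty$. For typical orbits, $Q_{Y|X}\to q$ simultaneously for all local sequences of networks with a margin and degree at least $K_N$. In particular, $Q_{Y|X}\to1$ if and only if there is GS, and $Q_{Y|X}\to0$ if and only if $x$ and $y$ are independent.}

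After the margin adjustment, the theorem covers $K_N$ nearest neighbours for $\log^2N\ll K_N\ll N$. It also covers common thresholds $\varepsilon_N\to0$ with $N\varepsilon_N^d\gg\log^2N$, and thresholds selected from the data. The measure may be fractal and need not be mixing. We derive the theorem from the following result.

\stmt{Theorem 3}{Let $\mu$ be an ergodic hyperbolic SRB measure. Let $\HH_N$ be finite families of functions $M\to[-1,1]$ with Lipschitz constants at most $\Lambda_N$, where $\Lambda_N\ge3$ and
\begin{equation}
\log(N|\HH_N|)\,\log\Lambda_N=o(N).
\label{eq:growth}
\end{equation}
Then, for typical orbits,
\[
\max_{h\in\HH_N}\Bigl|\frac1N\sum_{i<N}h(z_i)-\mu(h)\Bigr|\to0 .
\]}

Uniform laws without mixing rates are known for absolutely regular stochastic processes~\cite{NobelDembo1993,Marton1994}, and we borrow the idea of blocking from that setting. The process $(z_i)$ is not absolutely regular. We replace this property by shadowing along stable and unstable manifolds, in the spirit of Hopf's argument.

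For a diffeomorphism, we use the following standard facts~\cite{LedrappierStrelcyn1982,LedrappierYoung1985,PughShub1989,BarreiraPesin2007}. Here $W^s(z)$ and $W^u(z)$ consist of the points whose orbits approach that of $z$ exponentially in forward and backward time, respectively.

(P1) There is a measurable partition $\xi$ with $\xi(z)\subset W^u(z)$ almost everywhere, such that $F^{-1}\xi$ refines $\xi$. Its conditional measures $\mu_z$ are absolutely continuous with respect to volume on $W^u(z)$.

(P2) A Borel set of $\mu$-measure zero has zero volume in $W^u(w)$ for $\mu$-almost every $w$. This holds because the densities of the $\mu_w$ are positive on $\xi(w)$, and $W^u(w)=\bigcup_{n\ge0}F^n\xi(F^{-n}w)$.

(P3) Up to a null set, $M$ is a countable disjoint union of sets $\Gamma$ of positive measure, small pieces of Pesin sets, with the following properties. For $p,w\in\Gamma$, the local manifolds $W^s_{\rm loc}(p)$ and $W^u_{\rm loc}(w)$ meet in a single point $[p,w]$, which depends continuously on $(p,w)$. For $p_0,w\in\Gamma$, the holonomy $p\mapsto[p,w]$ from $W^u_{\rm loc}(p_0)\cap\Gamma$ to $W^u_{\rm loc}(w)$ pulls back sets of zero volume to sets of zero volume.

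\smallskip
\prf{Proof of Theorem 3} We first treat maps. By (\ref{eq:growth}), there are integers $L=L_N$ with
\begin{equation}
\frac{\log\Lambda_N}{L}\to0,\qquad\frac{L\log(N|\HH_N|)}{N}\to0 .
\label{eq:L}
\end{equation}
Write $\A_Lh=L^{-1}\sum_{s=0}^{L-1}h\circ F^s$. If $p'\in W^s(p)$, then $\mathrm{dist}(F^sp,F^sp')\le Ce^{-\lambda s}$ for some $C,\lambda>0$. Hence, uniformly in $h\in\HH_N$,
\begin{multline}
|\A_Lh(p)-\A_Lh(p')|\le\frac1L\sum_{s\ge0}\min\{2,\Lambda_NCe^{-\lambda s}\}\\
=O\Bigl(\frac{\log\Lambda_N}{L}\Bigr)\to0 .
\label{eq:shadow}
\end{multline}
The implied constant depends on the pair $(p,p')$. The same estimate holds for the backward average $\A^-_Lh=\A_Lh\circ F^{-L}$ if $p'\in W^u(p)$.

Let $\F_0$ be the $\sigma$-algebra of $\xi$. By (P1), $\F_t=F^{-t}\F_0$ increases with $t$. Define
\begin{align*}
\alpha_N&=\max_{h\in\HH_N}\bigl|\E[\A_Lh\,|\,\F_0]-\mu(h)\bigr|,\\
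\beta_N&=\max_{h\in\HH_N}\bigl|\A^-_Lh-\E[\A^-_Lh\,|\,\F_0]\bigr| .
\end{align*}
Both functions are bounded by $2$.

\emph{Step 1: $\beta_N\to0$ almost everywhere.} We have
\[
\beta_N(z)\le\int\max_{h\in\HH_N}|\A^-_Lh(z)-\A^-_Lh(p)|\,d\mu_z(p).
\]
Since $\mu_z$ is carried by $W^u(z)$, the backward form of (\ref{eq:shadow}) and dominated convergence give the claim.

\emph{Step 2: $\alpha_N\to0$ almost everywhere.} We slide $\mu_z$ along stable manifolds until it has a density with respect to $\mu$. For almost every $z$, the measure $\mu_z$ satisfies (P1) and gives full mass to the union of the sets $\Gamma$. Fix such a $z$. Draw $p$ from $\mu_z$, draw $w$ from $\mu(\cdot\,|\,\Gamma)$ for the set $\Gamma$ containing $p$, and put $p'=[p,w]$. The law $\nu$ of $p'$ is
\[
\nu(Z)=\sum_\Gamma\int\mu_z\{p\in\Gamma:[p,w]\in Z\}\,d\mu(w\,|\,\Gamma).
\]
Suppose $\mu(Z)=0$. By (P2), $Z$ has zero volume in $W^u(w)$ for almost every $w$. The set $W^u(z)\cap\Gamma$ is covered by countably many discs $W^u_{\rm loc}(p_0)$ with $p_0\in W^u(z)\cap\Gamma$. By (P3) and (P1), the integrand therefore vanishes almost everywhere. Thus $\nu=\psi\mu$ for some $\psi\in L^1(\mu)$ that does not depend on $N$.

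For every $h$ with $|h|\le1$, invariance of $\mu$ gives
\[
|\nu(\A_Lh)-\mu(h)|\le\Bigl\|\frac1L\sum_{s=0}^{L-1}\psi\circ F^{-s}-1\Bigr\|_{L^1(\mu)} .
\]
The right-hand side is independent of $h$ and tends to zero by the mean ergodic theorem. Moreover $p'\in W^s(p)$, so (\ref{eq:shadow}) and dominated convergence yield $\max_{h\in\HH_N}|\mu_z(\A_Lh)-\nu(\A_Lh)|\to0$. Hence $\alpha_N(z)\to0$.

\emph{Step 3: concentration.} For $h\in\HH_N$, put $H_t=\A_Lh\circ F^t$ and
\[
J_t=\E[H_t\,|\,\F_{t+L}]-\E[H_t\,|\,\F_t].
\]
Since $H_t=\A^-_Lh\circ F^{t+L}$, stationarity gives
\begin{equation}
|H_t-\mu(h)-J_t|\le\alpha_N\circ F^t+\beta_N\circ F^{t+L}.
\label{eq:split}
\end{equation}
Along each residue class of $t$ modulo $L$, the $J_t$ are martingale differences bounded by $2$. Each class contains at least $\lfloor N/L\rfloor$ of the times $0\le t<N$. Azuma's inequality~\cite{Azuma1967} and a union bound over classes and functions give
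\[
\mu\Bigl(\max_h\Bigl|\frac1N\sum_{t<N}J_t\Bigr|>\gamma\Bigr)\le2L|\HH_N|\,e^{-\gamma^2\lfloor N/L\rfloor/8}.
\]
By (\ref{eq:L}), this is summable in $N$ for every $\gamma>0$. By the Borel--Cantelli lemma, the maximum tends to zero almost everywhere.

To control the errors in (\ref{eq:split}), let $\eta_n=\sup_{N\ge n}(\alpha_N+\beta_N)$. For fixed $n$ and large $N$, the average over $t<N$ of the right-hand side is at most $N^{-1}\sum_{t<2N}\eta_n\circ F^t$. By Birkhoff's theorem this tends to $2\mu(\eta_n)$, and $\mu(\eta_n)\to0$ by Steps 1 and 2. It is here that any rate of convergence becomes unnecessary.

Finally, $|N^{-1}\sum_{t<N}H_t-\A_Nh|\le2L/N$. This proves the theorem for $\mu$-almost every $z$. Estimate (\ref{eq:shadow}) with $N$ in place of $L$ extends it to all of $W^s(z)$.

\emph{Step 4: flows.} The map $F=\Phi^\sigma$ is ergodic for all but countably many $\sigma>0$~\cite{PughShub1971}; fix such a $\sigma$. Then (P1) and (P2) hold for the strong unstable manifolds. Property (P3) holds once $W^s_{\rm loc}(p)$ is thickened by a short stretch of the flow. Indeed, the strong stable holonomy between flow-thickened unstable discs is absolutely continuous~\cite{PughShub1989} and commutes with the flow, so Fubini's theorem removes the flow direction.

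Replace each $h$ by $\tilde h=\sigma^{-1}\int_0^\sigma h\circ\Phi^t\,dt$, whose Lipschitz constant is $O(\Lambda_N)$. The only change in Steps 1--3 is that now $\Phi^{t_0}p'\in W^s(p)$ for some $t_0$. As $\A_L\tilde h$ is a continuous time average, this shift alters it by at most $2|t_0|/(L\sigma)\to0$. Using $\lfloor N\tau/\sigma\rfloor$ summands in Step 3, we obtain
\[
\max_{h\in\HH_N}\Bigl|\frac1{N\tau}\int_0^{N\tau}h(\Phi^tz)\,dt-\mu(h)\Bigr|\to0 .
\]
For fixed $z$, the $h(z_i)$ are independent, and the expectation of their average is this time average. By Hoeffding's inequality, the two averages differ by more than $\gamma$ for some $h$ with probability at most $2|\HH_N|e^{-\gamma^2N/2}$. This is summable by (\ref{eq:growth}). \eop

\prf{Proof of Theorem 2} Theorem~3, applied to countably many single functions, shows that $P$ is the natural measure of typical orbits. It remains to verify (\ref{eq:key}) for $K=K_N$.

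Put $s=N^{-3}/2$, and fix a cube $\mathcal C$ with integer corners that contains $\mathcal X$. For each union $V$ of at most $N/K_N$ boxes in $\mathcal C$ with corners in $s\mathbb Z^d$, define
\[
\chi_V(x)=\max\{0,\,1-\mathrm{dist}(x,V)/s\}.
\]
Let $\HH_N$ consist of the functions $\frac12[\phi(y)-g(x)]\chi_V(x)$, regarded as functions on $M$. This family does not depend on the data. It has $\Lambda_N=O(N^3)$ and $\log|\HH_N|=O(N\log N/K_N)$. The left-hand side of (\ref{eq:growth}) is thus $O((1+N/K_N)\log^2N)=o(N)$. Every member satisfies
\[
|\mu(h)|=\tfrac12\Bigl|\int(m-g)\chi_V\,dP_X\Bigr|\le\kappa/2 .
\]

Now let $U$ be a set in the definition of $\Delta$. Form $V$ by replacing each of its cubes $B_i$ by the smallest grid box containing $B_i\cap\mathcal C$. If $x_j\in U$, then $\chi_V(x_j)=1$. If $\chi_V(x_j)>0$, then $\|x_j-x_i\|\le\varepsilon_i+2s$ for one of these cubes, and the margin forces $x_j\in B_i$. Hence $\chi_V(x_j)=\mathbf 1_U(x_j)$ for all $j$, and
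\[
\Delta\le\kappa+2\max_{h\in\HH_N}\Bigl|\frac1N\sum_ih(z_i)-\mu(h)\Bigr| .
\]
The right-hand side does not involve the network, and it tends to $\kappa$ by Theorem~3. There are countably many pairs $(\phi,g)$, so Lemma~2 completes the proof. \eop

For unidirectional coupling, the mixed transitivity also counts the branches of a multivalued relation.

\stmt{Corollary}{In the setting of Theorem~2, let the state be $(x,y)$, where $x$ follows an autonomous invertible dynamics. Then either almost every $P_x$ is uniform on the same finite number $n$ of points, or almost every $P_x$ has no atoms, in which case we put $n=\infty$. In both cases,
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\bigl|\T_{Y|X}(\delta)-1/n\bigr|=0 .
\]}

\prf{Proof} The dichotomy is classical. The dynamics maps fibres injectively to fibres and preserves the family $(P_x)$. So $P_x(\{y\})$ is an invariant function of $(x,y)$, hence constant, and the constant must be $1/n$. By Lemma~2, all limit points of $\T_{Y|X}(\delta)$ lie between $\Pi\{D<\delta\}$ and $\Pi\{D\le\delta\}$. As $\delta\to0$, both tend to $\Pi\{y=y'\}=\int P_x(\{y\})\,dP=1/n$. \eop

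This signature is quantised: it is one under GS and at most $1/2$ otherwise. In the example of Proposition~1(a), where $Q_\T\to1$, it equals $1/4$. By comparison, negative conditional Lyapunov exponents guarantee only that $n$ is finite~\cite{RuelleWilkinson2001}.

We finally turn to the limits of these results. Ergodicity alone does not suffice in Theorem~2, and the growth condition of Theorem~3 is sharp.

\stmt{Proposition 2}{(a) For every $K_N=o(N)$ there are two uncoupled harmonic oscillators with $q=0$ whose $K_N$-nearest-neighbour networks give $\limsup Q_{Y|X}=1$, with or without the margin adjustment. (b) Theorem~3 becomes false if $o(N)$ is replaced by $O(N)$ in (\ref{eq:growth}), even for $\Lambda_N=N^{O(1)}$ and a uniformly hyperbolic attractor.}

\prf{Proof} (a) Let $x_i$ and $y_i$ move on unit circles by $\omega_x$ and $\omega_y$ turns per step. For each prime $p$, choose $N=N(p)\ge p^2$ with $\lfloor N/p\rfloor\ge K_N$. Let $O_p$ be the open set of frequency pairs within $1/(p^2N)$ of some $(a/p,a'/p)$ with integers $0<a,a'<p$. Each union $\bigcup_{p\ge p_0}O_p$ is dense in the unit square. By Baire's theorem, some pair lies in infinitely many $O_p$ and has $1,\omega_x,\omega_y$ rationally independent. Its natural measure is a product, so $q=0$.

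For these $p$ and $N=N(p)$, the $x_i$ form $p$ clusters according to $i$ modulo $p$. Each has diameter $O(p^{-2})$ and at least $K_N$ points, and different clusters are at least a constant times $p^{-1}$ apart. Hence $\varepsilon_i=O(p^{-2})$, and for large $p$ all neighbours of $i$ are congruent to $i$. Their $y$-values differ by $O(p^{-2})$. So $\Pi_N(D)\to0$ along this subsequence, while the denominator in (\ref{eq:Q}) has a positive limit.

(b) On the Smale solenoid, the angle $u$ is doubled at each step, and its binary digits are independent and fair under the SRB measure. Choose integers $a$ and $n$ with $\ell=2^a\in[\log N,2\log N)$ and $2^n\in[200N/\ell,400N/\ell)$. Call the word $0\cdots01$ of length $a$ a marker. It occurs at a given position with probability $1/\ell$. Having no self-overlap, it is first completed after $\ell$ digits on average.

If the first marker of $u$ is completed within $100\ell$ digits, let $w(u)$ be the next $n$ digits. This word is uniformly distributed, and it is undefined with probability at most $0.01$. For $\Sigma\subset\{0,1\}^n$, put $h_\Sigma=\mathbf 1\{w(u)\in\Sigma\}$. There are $e^{O(N/\log N)}$ such functions, and $\mu(h_\Sigma)\le2^{-n}|\Sigma|$.

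By Markov's inequality, two events hold together with probability at least $0.8$: $w$ is defined for at least $0.9N$ of the first $N$ iterates, and the first $2N$ digits contain at most $20N/\ell$ markers. For large $N$, each observed value of $w$ follows one of these markers. The set $\Sigma$ of observed values thus satisfies $\mu(h_\Sigma)\le0.1$ and $\A_Nh_\Sigma\ge0.9$.

All $h_\Sigma$ are constant on dyadic intervals of length $2^{-100\ell-n}=N^{-O(1)}$. Linear interpolation near the endpoints gives Lipschitz constants $N^{O(1)}$ and changes the functions only on a common set of measure $N^{-2}$. The first $N$ iterates miss this set with probability at least $1-1/N$. Hence the maximum in Theorem~3 does not even tend to zero in probability. \eop

\section{Conclusions}

Feldhoff \textit{et al.}~\cite{Feldhoff2013} suggested that GS can be read off from the triangles of recurrence networks. We have shown that their ratio cannot do this in general, but that the idea becomes exact once triangles across the two networks are counted with independent thresholds. The resulting index characterises both GS and independence for all ergodic pairs, including structurally different systems. Requiring that both $Q_{Y|X}$ and $Q_{X|Y}$ tend to one characterises an almost everywhere invertible relation.

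The limiting coefficient is known from the statistics of independent samples~\cite{Deb2020}. What is new is that it can be recovered from one orbit of any attractor with a hyperbolic SRB measure, using a number of neighbours that is independent of the system and with no assumption on the decay of correlations. The underlying uniform ergodic theorem does not refer to synchronisation and may be useful for other estimators applied to chaotic data.

The results are asymptotic and give no error bars at finite $N$. They concern the existence of the function $f$, not its smoothness or stability. Systems with additional zero exponents, such as two uncoupled flows, are covered by Theorem~1 only. The same applies to the coupled R\"ossler oscillators of~\cite{Feldhoff2013}, for which we do not claim the existence of a hyperbolic SRB measure. It remains open whether $\log^2N$ can be lowered in Theorem~2, and how the index performs on short experimental records.

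\end{document}
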